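\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ot}{\widetilde O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Multiple drawing and hidden addition]{Urn models with random multiple drawing\\ and hidden random addition}
\author{Claude}
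\date{Autonomous unpublished manuscript}

\begin{abstract}
We study multicolor urns with random multiple drawing and random addition when only the samples are observed. We prove that the conditional law of the urn composition given the samples is asymptotically Gaussian. Its center is an explicit statistic that weights the samples by a power of time. The exponent solves $\sK^2-\sK=\sC$, where $\sC$ is a normalized covariance of the additions. For a given mean addition, $\sC$ determines the law of the samples up to equivalence, and different values of $\sC$ give singular laws. For two colors with equal reinforcement means, the samples are singular with respect to every exchangeable law unless the additions are constant. In this case we also obtain a Bernstein--von Mises theorem for the limit proportion and the asymptotically shortest confidence intervals based on the samples.
\end{abstract}

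\maketitle
\tableofcontents

\section{Introduction}

In an urn with \emph{random addition}, chance acts twice at each step: it selects the balls that are drawn, and it decides how many balls are added. For single draws, the limit theory is classical when the mean replacement matrix is irreducible \cite{AK,Janson}. It is also well developed for the randomly reinforced urn, where only the drawn color is reinforced \cite{AMS,BCPR,MF}. In that model, equal mean reinforcements lead to a random limit proportion.
\smallskip

Urns with \emph{multiple drawing} are treated, among others, in \cite{CW,Crimaldi,LMS}. Crimaldi, Louis and Minelli \cite{CLM} combine a random sample size with random reinforcements for two colors. When the means are equal, they show that the limit proportion $Z$ has no atoms, prove a conditional central limit theorem, and construct two confidence intervals for $Z$. One is centered at the current proportion in the urn, and the other at the average proportion in the samples. Tests and multicolor versions are developed in \cite{CLM2,YHLB}.
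\smallskip

The conditional limit theorems of \cite{BCPR,Crimaldi,CLM} refer to a filtration that contains the additions, and both intervals of \cite{CLM} use the additions as data. Yet the additions are often the part of the process that cannot be seen. If they are hidden, the predictive law of the next sample is a ratio of sums over all possible histories of the urn. Three basic questions arise. What is the composition of the urn, given the samples? Which features of the additions can be learned from one infinite sequence of samples? How accurately can $Z$ be located? To our knowledge, they have not been answered even for two colors and single draws.
\smallskip

This paper answers the three questions. For the model of \cite{CLM}, let $X_j$ be the number of balls of the first color among the $N_j$ drawn at time $j$. Given the samples, the expected proportion in the urn is
\begin{equation}\label{eq:intro}
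\frac{\sum_{j\le n}j^{\kappa-1}X_j}{\sum_{j\le n}j^{\kappa-1}N_j}
+O\Big(\frac{(\log n)^{\beta}}{n}\Big),
\qquad \kappa(\kappa-1)=c(Z),
\end{equation}
for some $\beta$. Here $c$ is an explicit quadratic polynomial. It reduces to the squared coefficient of variation of the reinforcement when both colors receive the same factor. So recent samples must count more than old ones, although the reinforcements are identically distributed. Two such urns produce equivalent laws of the samples if they have the same $c$, and singular laws otherwise. The shortest confidence interval for $Z$ is the usual binomial interval, centered at \eqref{eq:intro} and widened by the factor $\kappa$. Hiding the additions multiplies the asymptotic variance by at most $4/3$.

The first two questions are answered for any number of colors, and also for irreducible mean replacement. The exponent is then a matrix (Theorems~\ref{th:filter} and~\ref{th:dichotomy}). One consequence concerns the randomized play-the-winner rule \cite{WD}: when both success probabilities equal $1/4$, the law of its allocations is equivalent to that of fair coin tossing.
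\smallskip

The equation for $\kappa$ is the algebraic Riccati equation of a Kalman--Bucy filter \cite{KB} in logarithmic time. The weights in \eqref{eq:intro} correspond to the exponential smoothing of Muth \cite{Muth}. Weighted means of reinforced processes with deterministic weights appear in \cite{ACG}. The difficulty here is to control the exact nonlinear filter with a square-summable error, also along samples produced by a different urn. We do this for each fixed regular sequence of samples. The proof uses a posterior concentration argument as in \cite{GGV}, Stein's method with resampling of one coordinate as in \cite{Chatterjee}, and a discrete form of Young's estimate \cite{Young}.
\smallskip

In the opinion and epidemic interpretations of \cite{CLM}, our setting corresponds to seeing who is polled or tested, but not how many people each of them convinces or infects. In a clinical trial, it corresponds to seeing the allocations but not the responses. We assume throughout that the sample sizes and the additions are bounded and i.i.d. We do not treat reducible mean matrices other than multiples of the identity.
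\smallskip

Section~\ref{sec:model} defines the model. Section~\ref{sec:results} contains the results and their proofs: the conditional law of the composition in Subsection~\ref{sub:filter}, the classification of the laws of the samples in Subsection~\ref{sub:dichotomy}, the two-color urn in Subsection~\ref{sub:two}, and the confidence intervals in Subsection~\ref{sub:ci}. Section~\ref{sec:examples} gives examples. Two appendices collect technical lemmas and the results that we quote.

\section{The model}\label{sec:model}

There are $d\ge2$ colors. The column vector $U_n\in\mathbb N^d$ counts the balls of each color after step $n$. We put $S_n=\one^\top U_n$ and $Z_n=U_n/S_n$. Fix a law $\nu$ on $\{1,\dots,N_*\}$ with mean $\mu$, and a deterministic $U_0$ whose entries are all at least $N_*$. At step $n$ we draw $N_n$ balls, and $X_n\in\mathbb N^d$ counts them by color. The balls are put back, and
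\[
U_n=U_{n-1}+R_nX_n .
\]
With $\cF_n=\sigma(N_j,X_j,R_j:j\le n)$, we assume the following.
\begin{itemize}
\item[(A1)] $N_n$ has law $\nu$ and is independent of $\cF_{n-1}$.
\item[(A2)] Given $\cF_{n-1}$ and $N_n=k$, the vector $X_n$ takes the value $x$, where $\one^\top x=k$, with probability $h(x;U_{n-1})$. Here
\[
h(x;U)=\binom{\one^\top U}{k}^{-1}\prod_{l=1}^d\binom{U_l}{x_l}.
\]
\item[(A3)] The $d\times d$ matrices $R_n$ are identically distributed, with bounded nonnegative integer entries and no zero column. Moreover, $R_n$ is independent of $\cF_{n-1}\vee\sigma(N_n,X_n)$.
\end{itemize}
Thus $S_n$ is of exact order $n$ for every outcome. Let $\bar R=E[R_n]$, and let $\lambda$ be its largest real eigenvalue. We always assume that one of two cases holds:
\begin{itemize}
\item[(I)] $\bar R$ is irreducible;
\item[(D)] $\bar R=mI$, so that $R_n$ is diagonal and all colors have mean reinforcement $m$.
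\end{itemize}

The observed filtration is $\cO_n=\sigma(N_j,X_j:j\le n)$. The \emph{samples} $(N_j,X_j)$ lie in the finite set $\cX=\{(k,x):\nu(k)>0,\ \one^\top x=k\}$, and every finite string of samples has positive probability. We denote by $\bP$ their law on $\cX^{\mathbb N}$. Replacing each addition by its mean gives the $\cO_n$-measurable quantities
\[
\bar U_n=U_0+\bar R\sum_{j\le n}X_j,\qquad
\bar Z_n=\frac{\bar U_n}{\one^\top\bar U_n},\qquad
Y_n=X_n-N_n\bar Z_{n-1}.
\]

For a probability vector $z$, let $\pi_z$ be the law on $\cX$ under which $k$ has law $\nu$ and $x$ is multinomial with parameters $k$ and $z$. We write $\pi_zg$ for the mean of a function $g$. Set
\[
\mathcal T=\{y\in\mathbb R^d:\one^\top y=0\},\qquad
\Pi_zx=x-(\one^\top x)z,\qquad
\Sigma_z=\operatorname{diag}(z)-zz^\top .
\]
Suppose that $z$ lies in the open simplex. We then give $\mathcal T$ the inner product $\langle x,y\rangle_z=\sum_lx_ly_l/z_l$. For a sample $x$, put $\eta=\lambda^{-1}\Pi_z(R_1-\bar R)x$ and define operators on $\mathcal T$ by
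\begin{equation}\label{eq:C}
\sC(z;x)y=\frac1\mu E\big[\eta\,\langle\eta,y\rangle_z\big],\qquad
\sC(z)=\sum_{(k,x)\in\cX}\pi_z(k,x)\,\sC(z;x).
\end{equation}
They are self-adjoint and nonnegative. The matrix $\Sigma_z$ maps $\mathbb R^d$ onto $\mathcal T$, and $\langle y,\Sigma_zx\rangle_z=y^\top x$ for $y\in\mathcal T$. Hence $\mu\,\sC(z)\Sigma_z$ is the covariance matrix of $\eta$ when the sample has law $\pi_z$. Finally, let
\begin{equation}\label{eq:K}
\sK(z)=\tfrac12\big(I+\sqrt{I+4\sC(z)}\,\big).
\end{equation}
This is the solution of $\sK^2-\sK=\sC(z)$ with $\sK\ge I$.

\section{Asymptotic results}\label{sec:results}

The letter $\beta$ denotes a positive constant that may change from line to line. The time horizon is $n\ge2$, and all other time indices are at most $n$. We write $\Ot(t)$ for a quantity bounded by $\beta(\log n)^\beta t$, where $\beta$ depends neither on $n$ nor on the other indices. It may depend on the sequence of samples.

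A sequence $(y_j)$ is \emph{balanced} if $\sum_{j<i\le k}y_i=\Ot(\sqrt{k-j})$ for $0\le j<k\le n$. A sequence $(g_j)$ \emph{has order $\gamma$ with constant $\Theta$} if
\[
|g_j|\le\Theta j^\gamma,\qquad
|g_k-g_j|\le\Theta j^{\gamma-1/2}\sqrt{k-j}\quad\text{for }1\le j\le k\le 2j .
\]
When the constant is not mentioned, it is $\Ot(1)$. Orders add under products. A sequence with $g_j=O(j^\gamma)$ and $g_{j+1}-g_j=O(j^{\gamma-1})$ has order $\gamma$ with a bounded constant. By Lemma~\ref{lem:sum}, if $(y_j)$ is balanced and $(g_j)$ has order $\gamma$ with constant $\Theta$, then
\begin{equation}\label{eq:sum}
\sum_{j=i}^kg_jy_j=\Theta\,\Ot\big(i^{\gamma+1/2}+k^{\gamma+1/2}\big).
\end{equation}
The same bound holds with $y_{j+1}$ in place of $y_j$.

\subsection{Regular sequences of samples}

\begin{definition}
A sequence $(N_j,X_j)_{j\ge1}$ in $\cX$ is \emph{regular}, with limit $z$ in the open simplex and exponent $\delta\in(0,1/2]$, if
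\begin{itemize}
\item[(R1)] $\bar Z_n-z=\Ot(n^{-\delta})$;
\item[(R2)] for each $g:\cX\to\mathbb R$, the sequence $g(N_j,X_j)-\pi_{\bar Z_{j-1}}g$ is balanced.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:regular}
Almost surely, $Z_n$ converges to a point $Z$ of the open simplex, and the samples are regular with limit $Z$ and a deterministic exponent $\delta$. In case (I), $Z$ is the Perron vector of $\bar R$. In case (D), one can take $\delta=1/2$.
\end{lemma}

\begin{proof}
In case (D), the increment $Z_{n+1}-Z_n=\Pi_{Z_n}R_{n+1}X_{n+1}/S_{n+1}$ is $O(n^{-1})$, and its conditional mean is $O(n^{-2})$. By Azuma's inequality and the Borel--Cantelli lemma, $Z_n$ converges and $Z_n-Z=\Ot(n^{-1/2})$. To see that $Z$ is interior, put $\epsilon_{n,l}=1/(S_nU_{n,l})$. We have
\[
E\big[U_{n,l}^{-1}-U_{n+1,l}^{-1}\mid\cF_n\big]\ge\epsilon_{n,l}/\beta,
\]
so $\sum_n\epsilon_{n,l}<\infty$ almost surely. The increment of $\log U_{n,l}$ has conditional mean $m\mu/S_n+O(\epsilon_{n,l})$ and conditional second moment $O(\epsilon_{n,l})$. Therefore $\log(U_{n,l}/U_{n,l'})$ has a finite limit for all $l,l'$.

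In case (I), let $\ell$ and $v$ be positive left and right eigenvectors for $\lambda$, with $\ell^\top v=1$. The increment of $V_n=U_n/\ell^\top U_n$ is $O(n^{-1})$, with conditional mean
\[
\frac{\mu}{S_n}(\bar R-\lambda I)(V_n-v)+O(n^{-2}).
\]
On the kernel of $\ell^\top$, the eigenvalues of $\bar R-\lambda I$ have negative real parts. So, for a suitable Euclidean norm and some $\epsilon\in(0,1)$,
\[
E\big[\|V_{n+1}-v\|^2\mid\cF_n\big]\le(1-\epsilon/n)\|V_n-v\|^2+\beta n^{-2}.
\]
If $2\delta<\epsilon$, then $n^{2\delta}\|V_n-v\|^2$ is eventually a nonnegative supermartingale up to summable deterministic terms. It converges, and so $Z_n-Z=O(n^{-\delta})$.

In both cases, Azuma's inequality and a union bound over the intervals show that bounded martingale differences are almost surely balanced. Applied to $(R_j-\bar R)X_j$, this gives $Z_n-\bar Z_n=\Ot(n^{-1/2})$, and hence (R1). The law of the next sample given $\cF_n$ is within $O(n^{-1})$ of $\pi_{Z_n}$ in total variation. It is therefore within $\Ot(n^{-1/2})$ of $\pi_{\bar Z_n}$. Since $\sum_{j<i\le k}i^{-1/2}\le2\sqrt{k-j}$, (R2) follows.
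\end{proof}

Now fix a regular sequence and a horizon $n$. The vectors $U_j$ and $Z_j$ are then functions of the hidden matrices $R_1,\dots,R_n$. We put
\begin{gather*}
G_j=U_j-\bar U_j=\sum_{i\le j}(R_i-\bar R)X_i,\qquad
\Lambda=1+\max_{0\le j<k\le n}\frac{|G_k-G_j|}{\sqrt{k-j}},\\
u_j=Z_j-\bar Z_j,\qquad
\eta_j=\lambda^{-1}\Pi_z(R_j-\bar R)X_j,\qquad
W_j=\sum_{i\le j}\eta_i,\\
\Gamma_i=\sum_{j=i}^{n-1}\frac{Y_{j+1}-\mu u_j}{j}\quad(1\le i\le n).
\end{gather*}
The constants in the next lemma are uniform over the hidden matrices.

\begin{lemma}\label{lem:orders}
\begin{itemize}
\item[(i)] The sequences $(N_j-\mu)$ and $(Y_j)$ are balanced, and $\bar U_j-\lambda\mu jz$ has order $1-\delta$.
\item[(ii)] The sequence $(u_j)$ has order $-1/2$ with constant $O(\Lambda)$.
\item[(iii)] If $\Lambda=\Ot(1)$, then $U_j/j-\lambda\mu z$ has order $-\delta$, $(\Gamma_j)$ has order $-1/2$, and
\begin{equation}\label{eq:uW}
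\mu j\,u_j=W_j+\Ot(j^{1/2-\delta}).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By (R2), $(N_j-\mu)$ and $(X_j-\mu\bar Z_{j-1})$ are balanced. Since $\bar Z_j-\bar Z_{j-1}=O(1/j)$, summation by parts shows that $(N_j-\mu)\bar Z_{j-1}$ is balanced. Hence so is $(Y_j)$. Next,
\[
\bar U_k-\bar U_j=\mu(k-j)\bar Rz+\Ot\Big(\sqrt{k-j}+\sum_{j<i\le k}i^{-\delta}\Big).
\]
Taking $j=0$ and using $\bar Z_k\to z$, we see that $z$ is a positive eigenvector. Thus $\bar Rz=\lambda z$, and (i) follows.

For (ii), write $u_j=\Pi_{\bar Z_j}G_j/S_j$. The three factors have orders $0$, $1/2$ and $-1$, with constants $O(1)$, $\Lambda$ and $O(1)$.

The first claim of (iii) follows from (i) and $U_j=\bar U_j+G_j$. It gives $\mu j/S_j=\lambda^{-1}+\Ot(j^{-\delta})$, which proves \eqref{eq:uW} because $W_j=\lambda^{-1}\Pi_zG_j$. Finally, \eqref{eq:sum} and (ii) give $\Gamma_i=\Ot(i^{-1/2})$. Summation by parts gives $\Gamma_k-\Gamma_j=\Ot(\sqrt{k-j}/j)$ for $j\le k\le2j$.
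\end{proof}

\subsection{The conditional law of the composition}\label{sub:filter}

\begin{theorem}\label{th:filter}
Fix a regular sequence of samples with limit $z$ and exponent $\delta$. Put $\sK=\sK(z)$ and
\begin{equation}\label{eq:Zhat}
\widehat Z_n=\bar Z_n+\frac{1}{\mu n}(\sK-I)\sum_{j=1}^n\Big(\frac jn\Big)^{\sK-I}Y_j .
\end{equation}
Along this sequence:
\begin{itemize}
\item[(a)] $E[Z_n\mid\cO_n]=\widehat Z_n+\Ot(n^{-1/2-\delta})$;
\item[(b)] the law of $\sqrt n(Z_n-\widehat Z_n)$ given $\cO_n$ converges weakly to $\mathcal N\big(0,\mu^{-1}(\sK-I)\Sigma_z\big)$;
\item[(c)] $P(N_{n+1}=k,X_{n+1}=x\mid\cO_n)=\pi_{\widehat Z_n}(k,x)+\Ot(n^{-1/2-\delta})$ for all $(k,x)\in\cX$.
\end{itemize}
In particular, (a)--(c) hold almost surely with $z=Z$.
\end{theorem}

\begin{remark}
Two features will be used later. The error in (c) is square-summable. Moreover, the theorem concerns a deterministic sequence, so it applies to samples generated by any other mechanism, as long as they are regular.
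\end{remark}

\begin{proof}
We may assume that $n$ is large. Let $\EE$ and $\PP$ refer to i.i.d.\ matrices $R_1,\dots,R_n$, with the samples held fixed. By Bayes' formula, the conditional expectation given $\cO_n$ is
\[
\EE_n[F]=\frac{\EE[FL]}{\EE[L]},\qquad L=\prod_{j=0}^{n-1}h(X_{j+1};U_j)>0 .
\]
We write $\PP_n$ for the corresponding probability.

\smallskip\noindent\emph{Step 1: concentration.}
We claim that, for some $q$,
\begin{equation}\label{eq:conc}
\PP_n\big(\Lambda>(\log n)^q\big)\le e^{-(\log n)^2}.
\end{equation}
Let $\bar L$ be the product of the multinomial probabilities of $X_{j+1}$ with parameters $N_{j+1}$ and $\bar Z_j$, for $0\le j<n$. It does not depend on the hidden matrices. The ratio of $h(x;U_j)$ to the multinomial probability with parameter $Z_j$ lies between $e^{-\beta/\min_lU_{j,l}}$ and $e^{\beta/S_j}$. Using $\log t\le t-1$ and $\one^\top u_j=0$, we get
\[
\log\frac L{\bar L}\le\sum_{j=1}^{n-1}\sum_{l=1}^d\frac{u_{j,l}}{\bar Z_{j,l}}\,Y_{j+1,l}+O(\log n).
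\]
The coordinates of $\bar Z_j$ are bounded away from zero. So $u_{j,l}/\bar Z_{j,l}$ has order $-1/2$ with constant $O(\Lambda)$. By \eqref{eq:sum}, there is $p\ge1$ such that $\log(L/\bar L)\le\Lambda(\log n)^p$.

Suppose next that $\Lambda\le\log n$. For $j\ge(\log n)^3$ we have $Z_{j,l}\ge\bar Z_{j,l}/2$. Hence the $j$th term of $\log(L/\bar L)$ differs from the linear term above by $O(|u_j|^2+1/j)$. For smaller $j$, we use $h(X_{j+1};U_j)\ge n^{-\beta}$. After increasing $p$, we obtain $\log(L/\bar L)\ge-(\log n)^p$ on $\{\Lambda\le\log n\}$.

Hoeffding's inequality gives $\PP(\Lambda>t)\le\beta n^2e^{-t^2/\beta}$. In particular, $\PP(\Lambda\le\log n)\ge1/2$. By the Cauchy--Schwarz inequality,
\begin{align*}
\PP_n(\Lambda>t)&\le2e^{(\log n)^p}\,\EE\big[e^{2\Lambda(\log n)^p}\big]^{1/2}\,\PP(\Lambda>t)^{1/2}\\
&\le\exp\big(\beta(\log n)^{2p}-t^2/\beta\big).
\end{align*}
This proves \eqref{eq:conc} with $q=p+1$.

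Let $\cG=\{\Lambda\le2(\log n)^q\}$. Lemma~\ref{lem:orders}(iii) applies on $\cG$. By \eqref{eq:conc}, the complement of $\cG$ contributes less than any power of $n$ to the $\EE_n$-mean of a polynomially bounded variable.

\smallskip\noindent\emph{Step 2: resampling one addition.}
Put $T=\sqrt n(Z_n-\widehat Z_n)$ and $\sC_i=\sC(z;X_i)$. We write $\langle\cdot,\cdot\rangle$ for $\langle\cdot,\cdot\rangle_z$ and $\nabla$ for the associated gradient. Let $f:\mathcal T\to\mathbb C$ be bounded, with bounded derivatives of first and second order. We claim that
\begin{equation}\label{eq:stein1}
\EE_n\big[(\eta_i-\sC_i\Gamma_i)f(T)\big]=n^{-1/2}\,\sC_i\,\EE_n[\nabla f(T)]+\Ot(i^{-1/2-\delta}),
\end{equation}
with constants that depend on $f$ only through these bounds. Let $i_0$ be a large power of $\log n$. For $i<i_0$ the claim is trivial, since all its terms are $\Ot(1)$. So let $i\ge i_0$.

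Replace $R_i$ by an independent copy $R_i'$, and mark the resulting quantities with a prime. By symmetry, $\EE[\eta_if(T)L]=\EE[\eta_i'f(T')L']$. By independence, $\EE[\eta_i'f(T)L]=0$. Therefore
\begin{equation}\label{eq:swap}
\EE_n[\eta_if(T)]=\EE_n\Big[\eta_i'\Big(f(T')\frac{L'}L-f(T)\Big)\Big].
\end{equation}
Under $\PP_n$, the copy $R'_i$ keeps its original law and is independent of $R_1,\dots,R_n$. We may restrict the right side to $\cG$. Indeed, $|\Lambda'-\Lambda|\le\beta$, so
\[
\EE[L';\cG^c]\le\EE\big[L';\Lambda'>(\log n)^q\big]=\EE\big[L;\Lambda>(\log n)^q\big],
\]
and \eqref{eq:conc} applies.

For $j\ge i$, the difference $U_j'-U_j$ is the bounded vector $\Delta=(R_i'-R_i)X_i$. On $\cG$, all coordinates of $U_j$ and $U_j'$ exceed $j/\beta$ when $j\ge i_0$. Taylor's formula for $\log h$ then gives
\[
\log\frac{L'}L=\sum_{j=i}^{n-1}\sum_{l=1}^d\frac{\Delta_l}{U_{j,l}}\big(X_{j+1,l}-N_{j+1}Z_{j,l}\big)+O(1/i).
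\]
In this sum we substitute
\[
\frac1{U_{j,l}}=\frac1j\Big(\frac1{\lambda\mu z_l}+g_{j,l}\Big),\qquad
X_{j+1}-N_{j+1}Z_j=Y_{j+1}-\mu u_j-(N_{j+1}-\mu)u_j ,
\]
where $g_{j,l}$ has order $-\delta$ for $j\ge i_0$. Three remainders appear:
\[
\sum_{j=i}^{n-1}\frac{g_{j,l}}jY_{j+1,l},\qquad
\sum_{j=i}^{n-1}\frac{u_{j,l}}j(N_{j+1}-\mu),\qquad
\sum_{j=i}^{n-1}\frac{g_{j,l}}jN_{j+1}u_{j,l}.
\]
Each is $\Ot(i^{-1/2-\delta})$: the first two by \eqref{eq:sum}, and the third term by term. Since $\Gamma_i\in\mathcal T$, we have $\sum_l\Delta_l\Gamma_{i,l}/z_l=\langle\Pi_z\Delta,\Gamma_i\rangle$. Thus
\[
\log\frac{L'}L=\frac1\mu\langle\eta_i'-\eta_i,\Gamma_i\rangle+\Ot(i^{-1/2-\delta}).
\]
The right side is $\Ot(i^{-1/2})$, so its modulus is at most one if $i_0$ is large enough. Hence $L'/L-1$ has the same expansion. Also,
\[
T'-T=\frac{\sqrt n\,\Pi_{Z_n}\Delta}{S_n'}=\frac{\eta_i'-\eta_i}{\mu\sqrt n}+\Ot(n^{-1/2-\delta}).
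\]
On $\cG$ we conclude that
\[
f(T')\frac{L'}L-f(T)=\frac1\mu\Big\langle\eta_i'-\eta_i,\ \Gamma_if(T)+\frac{\nabla f(T)}{\sqrt n}\Big\rangle+\Ot(i^{-1/2-\delta}).
\]
Insert this in \eqref{eq:swap} and integrate over $R_i'$. Since $\eta'_i$ is centered, \eqref{eq:C} gives \eqref{eq:stein1}.

\smallskip\noindent\emph{Step 3: a summation identity.}
Let $e$ be an eigenvector of $\sC=\sC(z)$ with eigenvalue $c$. Let $\kappa\ge1$ be the corresponding eigenvalue of $\sK$, so that $\kappa(\kappa-1)=c$. Write $y^e=\langle e,y\rangle$. We work on $\cG$ and set
\[
\Phi_j=j^{\kappa-1}W_j^e-(\kappa-1)j^\kappa\Gamma_j^e .
\]
For $2\le j\le n$,
\begin{align*}
\Phi_j-\Phi_{j-1}={}&j^{\kappa-1}\eta_j^e+\big(j^{\kappa-1}-(j-1)^{\kappa-1}\big)W_{j-1}^e
-(\kappa-1)\big(j^\kappa-(j-1)^\kappa\big)\Gamma_j^e\\
&+(\kappa-1)(j-1)^{\kappa-1}\big(Y_j^e-\mu u_{j-1}^e\big).
\end{align*}
By \eqref{eq:uW}, the terms in $W_{j-1}$ and $u_{j-1}$ cancel to leading order. This leaves
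\[
\Phi_j-\Phi_{j-1}=j^{\kappa-1}\big(\eta_j^e+(\kappa-1)Y_j^e-c\,\Gamma_j^e\big)+\Ot(j^{\kappa-3/2-\delta}).
\]
We have $\Phi_1=\Ot(1)$. Since $\Gamma_n=0$, we also have $\Phi_n=\mu n^\kappa u_n^e+\Ot(n^{\kappa-1/2-\delta})$. Sum over $j$, noting that $\kappa-3/2-\delta\ge-1$, and compare with \eqref{eq:Zhat}:
\[
\mu n^{\kappa-1/2}T^e=\sum_{j=1}^nj^{\kappa-1}(\eta_j-\sC\Gamma_j)^e+\Ot(n^{\kappa-1/2-\delta}).
\]
By (R1) and (R2), $\sC_j-\sC$ is a balanced sequence plus $\Ot(j^{-\delta})$. The sequence $j^{\kappa-1}\Gamma_j$ has order $\kappa-3/2$. So \eqref{eq:sum} allows us to replace $\sC$ by $\sC_j$:
\begin{equation}\label{eq:identity}
\mu n^{\kappa-1/2}T^e=\sum_{j=1}^nj^{\kappa-1}(\eta_j-\sC_j\Gamma_j)^e+\Ot(n^{\kappa-1/2-\delta}).
\end{equation}
For the same reason, $\sum_{j\le n}j^{\kappa-1}\sC_j=n^\kappa\sC/\kappa+\Ot(n^{\kappa-\delta})$.

\smallskip\noindent\emph{Step 4: conclusion.}
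Multiply \eqref{eq:identity} by $f(T)$, take the $\EE_n$-mean, and apply \eqref{eq:stein1} to each term. Since $c/\kappa=\kappa-1$ and the eigenvectors span $\mathcal T$, we obtain
\begin{equation}\label{eq:stein2}
\EE_n[Tf(T)]=\mu^{-1}(\sK-I)\,\EE_n[\nabla f(T)]+\Ot(n^{-\delta}).
\end{equation}
The choice $f=1$ gives (a).

For $t\in\mathcal T$ and $s\in[0,1]$, let $\varphi_n(s)=\EE_n[e^{\mathrm is\langle t,T\rangle}]$. By \eqref{eq:stein2},
\[
\varphi_n'(s)=-s\mu^{-1}\langle t,(\sK-I)t\rangle\,\varphi_n(s)+\Ot(n^{-\delta})
\]
uniformly in $s$. Hence $\varphi_n(1)\to\exp(-\langle t,(\sK-I)t\rangle/(2\mu))$. Taking $t=\Sigma_zx$ gives (b).

The probability in (c) equals $\EE_n[\pi_{Z_n}(k,x)]+O(1/n)$. Now $\widehat Z_n-\bar Z_n=\Ot(n^{-1/2})$ by \eqref{eq:sum}, and $u_n=\Ot(n^{-1/2})$ on $\cG$. So $\EE_n|Z_n-\widehat Z_n|^2=\Ot(1/n)$. Expanding the polynomial $y\mapsto\pi_y(k,x)$ at $\widehat Z_n$ and using (a) proves (c).
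\end{proof}

\subsection{The law of the samples up to equivalence}\label{sub:dichotomy}

We first show that $\sC(Z)$ can be read from the samples. Put
\[
D_j=\sum_{i\le j}Y_i,\qquad
\Omega_n=\frac1{\log n}\sum_{j=1}^n\frac{D_jD_j^\top}{j^2}.
\]

\begin{proposition}\label{prop:omega}
We have $\Omega_n\to\mu(I+2\sC(Z))\Sigma_Z$ in probability.
\end{proposition}

\begin{proof}
The vectors $\zeta_j=X_j-N_jZ_{j-1}$ and $\xi_j=(R_j-\bar R)X_j$ are bounded martingale differences, and $E[\zeta_j\xi_j^\top\mid\cF_{j-1}]=0$. Almost surely the samples are regular and $\Lambda=\Ot(1)$. We have $Y_j=\zeta_j+N_ju_{j-1}$, and $\sum_{j\le n}(N_j-\mu)u_{j-1}=\Ot(1)$ by \eqref{eq:sum}. Using \eqref{eq:uW} and exchanging two sums, we get
\[
D_n=\sum_{i\le n}\zeta_i+\lambda^{-1}\Pi_Z\sum_{i\le n}\log(n/i)\,\xi_i+\Ot(n^{1/2-\delta}).
\]
Since $D_j=\Ot(j^{1/2})$, the error contributes $O(1/\log n)$ to $\Omega_n$. The conditional covariance of $\zeta_j$ tends to $\mu\Sigma_Z$. That of $\xi_j$ tends to a matrix $\Xi$ with $\lambda^{-2}\Pi_Z\Xi\Pi_Z^\top=\mu\sC(Z)\Sigma_Z$. Apply Lemma~\ref{lem:quad} to $(\zeta_j,\xi_j)$, and use $\int_0^1(\log t)^2dt=2$.
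\end{proof}

\begin{theorem}\label{th:dichotomy}
Consider two urns with the same $d$ and $\nu$, whose mean matrices are proportional. Their initial compositions may differ. Let $\bP$ and $\bP'$ be the laws of their samples. On $\cX^{\mathbb N}$, put $Z=\lim_n\bar Z_n$ and $\cE=\{\sC(Z)=\sC'(Z)\}$. Then the restrictions of $\bP$ and $\bP'$ to $\cE$ are equivalent, and their restrictions to the complement of $\cE$ are mutually singular.

In particular, in case (I) the two laws are equivalent if $\sC=\sC'$ at the Perron vector, and singular otherwise.
\end{theorem}

\begin{proof}
For every sequence of samples, $\bar Z_n'-\bar Z_n=O(1/n)$. Thus the two urns have the same regular sequences, with the same limits and exponents. Moreover, $Y_j'-Y_j=O(1/j)$.

For a regular sequence in $\cE$, it follows that $\widehat Z_n'-\widehat Z_n=O(\log n/n)$. By Theorem~\ref{th:filter}(c), the two predictive laws differ by $\Ot(n^{-1/2-\delta})$, and both converge to the strictly positive law $\pi_Z$. Lemma~\ref{lem:ac}, used in both directions, gives equivalence on $\cE$.

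Next, $D_j'-D_j=O(\log(j+1))$, so $\Omega_n'-\Omega_n\to0$ on regular sequences. By Proposition~\ref{prop:omega}, there is a deterministic subsequence along which $\Omega_n$ tends to $\mu(I+2\sC(Z))\Sigma_Z$ almost surely under $\bP$, and to $\mu(I+2\sC'(Z))\Sigma_Z$ almost surely under $\bP'$. These limits differ outside $\cE$.
\end{proof}

\subsection{Two colors with equal reinforcement means}\label{sub:two}

In this subsection and the next, $d=2$, $U_0=(a,b)^\top$ and $R_n=\operatorname{diag}(A_n,B_n)$, with $E[A_n]=E[B_n]=m$. This is the model of \cite{CLM} with i.i.d.\ sample sizes and i.i.d.\ reinforcements of equal means. We identify $X_n$, $Y_n$, $Z_n$, $\bar Z_n$ and $z$ with their first coordinates. Put
\[
v_A=\frac{\operatorname{Var}A_1}{m^2},\qquad
v_B=\frac{\operatorname{Var}B_1}{m^2},\qquad
v_{AB}=\frac{\operatorname{Cov}(A_1,B_1)}{m^2},\qquad
Q=E[N_1^2].
\]
Here $\eta=[(1-z)(A_1-m)x-z(B_1-m)(k-x)]/m$, and $\sC(z)$ is multiplication by $c(z)=E[\eta^2]/(\mu z(1-z))$, the sample having law $\pi_z$. Under this law, the means of $x^2$, $(k-x)^2$ and $x(k-x)$ are
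\[
\mu z(1-z)+Qz^2,\qquad \mu z(1-z)+Q(1-z)^2,\qquad (Q-\mu)z(1-z).
\]
Therefore
\begin{equation}\label{eq:c}
c(z)=(1-z)v_A+zv_B+z(1-z)\Big(\frac Q\mu-1\Big)(v_A+v_B-2v_{AB}).
\end{equation}
Let $\kappa(z)=\frac12(1+\sqrt{1+4c(z)})$, and define the statistics
\[
M_n(r)=\frac{\sum_{j\le n}j^{r-1}X_j}{\sum_{j\le n}j^{r-1}N_j}\quad(r\ge1),\qquad
M_n^*=M_n\big(\kappa(M_n(1))\big).
\]

\begin{theorem}\label{th:bvm}
Almost surely, $E[Z_n\mid\cO_n]=M_n^*+\Ot(1/n)$, and the law of $\sqrt n(Z-M_n^*)$ given $\cO_n$ converges weakly to
\[
\mathcal N\big(0,\ \kappa(Z)^2Z(1-Z)/\mu\big).
\]
\end{theorem}

\begin{proof}
The function $\kappa$ is Lipschitz on $[0,1]$, and $M_n(1)-Z=\Ot(n^{-1/2})$. By Lemma~\ref{lem:means}, both $M_n^*$ and $\widehat Z_n$ equal $M_n(\kappa(Z))+\Ot(1/n)$. So Theorem~\ref{th:filter}, with $\delta=1/2$, gives the first claim. It also shows that the law of $\sqrt n(Z_n-M_n^*)$ given $\cO_n$ tends almost surely to $\mathcal N(0,(\kappa(Z)-1)Z(1-Z)/\mu)$.

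Put $V(z)=z(1-z)(1+c(z))/\mu$. For fixed $t$, let
\[
\psi_n=E\big[e^{\mathrm it\sqrt n(Z-Z_n)}\mid\cF_n\big],\qquad
\bar\psi_n=e^{-t^2V(M_n(1))/2}.
\]
By Theorem~\ref{th:clm}, $\psi_n-\bar\psi_n\to0$ almost surely. By Lemma~\ref{lem:bd}, $E[|\psi_n-\bar\psi_n|\mid\cO_n]\to0$ almost surely. Since $\bar\psi_n$ is $\cO_n$-measurable,
\[
E\big[e^{\mathrm it\sqrt n(Z-M_n^*)}\mid\cO_n\big]
=\bar\psi_n\,E\big[e^{\mathrm it\sqrt n(Z_n-M_n^*)}\mid\cO_n\big]+o(1).
\]
The two variances add up as stated, because $(\kappa-1)+(1+c)=\kappa^2$. By Fubini's theorem, almost surely this convergence holds for Lebesgue-almost every $t$. This implies weak convergence.
\end{proof}

For $\kappa\ge1$, let $\bQ_\kappa$ be the law on $\cX^{\mathbb N}$ under which the next sample, given the past, has law $\pi_{\theta_n}$, where
\[
\theta_n=\frac{a+\sum_{j\le n}j^{\kappa-1}X_j}{a+b+\sum_{j\le n}j^{\kappa-1}N_j}.
\]
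For single draws, this is Pemantle's time-dependent urn \cite{Pemantle} with the deterministic reinforcement $j^{\kappa-1}$ at time $j$.

\begin{theorem}\label{th:two}
\begin{itemize}
\item[(a)] The laws of the samples of two urns with the same $\nu$ are equivalent if $c\equiv c'$, and mutually singular otherwise.
\item[(b)] If $c$ is constant, then $\bP$ is equivalent to $\bQ_\kappa(\,\cdot\mid0<Z<1)$, where $\kappa(\kappa-1)=c$.
\item[(c)] If $A_1=B_1=m$ almost surely, then $\bP$ is equivalent to the exchangeable law $\int_0^1\pi_z^{\otimes\mathbb N}dz$. In every other case, $\bP$ is singular with respect to all exchangeable laws on $\cX^{\mathbb N}$.
\end{itemize}
\end{theorem}

\begin{remark}
By \eqref{eq:c}, the equivalence classes are indexed by $(v_A,v_B)$ for single draws, and by $(v_A,v_B,v_{AB})$ for any other $\nu$. No further feature of the reinforcement law can be estimated consistently from the samples. Part (b) covers single draws with identically distributed colors, and also the hypergeometric urn of \cite{Crimaldi}, where $A_n=B_n$. The conditioning in (b) cannot be removed: for single draws and $\kappa>1$, one color monopolizes the time-dependent urn with positive probability \cite[Theorem~1.1]{Sidorova}.
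\end{remark}

\begin{proof}
(a) If $c\not\equiv c'$, then $c-c'$ has at most two zeros. Since $Z$ has no atoms (Theorem~\ref{th:clm}), the event $\cE$ is null under both laws. Apply Theorem~\ref{th:dichotomy}.

(b) Under $\bQ_\kappa$, the process $(\theta_n)$ is a martingale with increments $O(1/n)$. By Azuma's inequality, it has a limit $\theta$ with $\theta_n-\theta=\Ot(n^{-1/2})$, and each sequence $g(N_j,X_j)-\pi_\theta g$ is balanced. Hence $\bar Z_n-\theta=\Ot(n^{-1/2})$. So $Z=\theta$, and the samples are almost surely regular with exponent $1/2$ on $\{0<Z<1\}$. Along such a sequence,
\[
\theta_n=M_n(\kappa)+O(1/n)=\widehat Z_n+\Ot(1/n)
\]
by Lemma~\ref{lem:means}. Theorem~\ref{th:filter}(c) and Lemma~\ref{lem:ac} now give $\bP\ll\bQ_\kappa$ and $\bQ_\kappa(\,\cdot\cap\{0<Z<1\})\ll\bP$. Since $\bP(0<Z<1)=1$, the claim follows.

(c) Under the uniform mixture, the samples are almost surely regular with exponent $1/2$. The conditional law of $z$ is a Beta law with mean $M_n(1)+O(1/n)$ and variance $O(1/n)$. If $c\equiv0$, equivalence follows as in (b).

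Otherwise $c>0$ on $(0,1)$. By Proposition~\ref{prop:omega}, under $\bP$ the first entry of $\Omega_n$ tends in probability to $\mu Z(1-Z)(1+2c(Z))$. Under $\pi_z^{\otimes\mathbb N}$ with $0<z<1$, put $\zeta_i=X_i-zN_i$. Then
\[
\bar Z_j-z=(\mu j)^{-1}\sum_{i\le j}\zeta_i+\Ot(1/j),
\]
and \eqref{eq:sum} gives $D_n=\sum_{i\le n}(1-\log(n/i))\zeta_i+\Ot(1)$. Since $\int_0^1(1+\log t)^2dt=1$, Lemma~\ref{lem:quad} shows that the same entry tends in probability to $\mu z(1-z)$.

By de Finetti's theorem, an exchangeable law is a mixture of i.i.d.\ laws. The law $\bP$ is carried by the sequences whose empirical distribution converges to some $\pi_z$ with $0<z<1$. On this set, only the components $\pi_z^{\otimes\mathbb N}$ of the mixture contribute. Along a suitable deterministic subsequence, the limit of $\Omega_n$ therefore separates the two laws.
\end{proof}

\subsection{Shortest confidence intervals for the limit proportion}\label{sub:ci}

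Let $\Phi$ now denote the standard normal distribution function. Fix $\alpha\in(0,1)$, and put $q_\alpha=\Phi^{-1}(1-\alpha/2)$ and $J_n=\sum_{j\le n}N_j$.

\begin{corollary}\label{cor:ci}
Let $\widehat\kappa_n\ge1$ be $\cO_n$-measurable and converge in probability to $\kappa(Z)$. Put $\widehat M_n=M_n(\widehat\kappa_n)$, and let $I_n$ be the interval with endpoints
\begin{equation}\label{eq:ci}
\widehat M_n\pm q_\alpha\,\widehat\kappa_n\sqrt{\frac{\widehat M_n(1-\widehat M_n)}{J_n}} .
\end{equation}
Then $P(Z\in I_n\mid\cO_n)\to1-\alpha$ in probability. Any other $\cO_n$-measurable intervals $I_n'$ satisfy
\[
P(Z\in I_n'\mid\cO_n)\le2\Phi\big(q_\alpha|I_n'|/|I_n|\big)-1+o_P(1).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:means}(ii), $\sqrt n(\widehat M_n-M_n^*)\to0$ in probability. The Gaussian limit in Theorem~\ref{th:bvm} is nondegenerate, so the convergence there is uniform over intervals. Among intervals of a given length, the centered one has the largest Gaussian measure.
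\end{proof}

If the function $c$ is known, one takes $\widehat\kappa_n=\kappa(M_n(1))$. Otherwise, compute $\Omega_n$ with $M_{j-1}(1)$ in place of $\bar Z_{j-1}$, setting $M_0(1)=1/2$. This changes $D_j$ by $O(\log(j+1))$ and does not affect the limit. Denote the first entry by $\omega_n$. By Proposition~\ref{prop:omega},
\[
\widehat c_n=\frac12\Big(\frac{n\,\omega_n}{J_nM_n(1)(1-M_n(1))}-1\Big)^+\longrightarrow c(Z)
\quad\text{in probability},
\]
where $\widehat c_n=0$ if the denominator vanishes. So we may take $\widehat\kappa_n=\frac12(1+\sqrt{1+4\widehat c_n})$. The interval \eqref{eq:ci} then uses nothing but the samples. This estimator averages over only about $\log n$ time scales, so outside information on $c$ is valuable at moderate $n$.

\begin{remark}\label{rem:compare}
In units of $Z(1-Z)/(\mu n)$, the asymptotic variance behind \eqref{eq:ci} is $\kappa^2$. For the two intervals of \cite{CLM}, it is $1+c$ when the center is the hidden proportion $Z_n$, and $2c+\mu E[1/N_1]$ when the center is the average sample proportion (Theorem~\ref{th:clm}). Since $c=\kappa^2-\kappa$,
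\[
1+c\le\kappa^2\le\tfrac43(1+c),\qquad
\kappa^2\le1+2c\le2c+\mu E[1/N_1].
\]
The bound $4/3$ amounts to $(\kappa-2)^2\ge0$ and is attained at $c=2$. The average sample proportion is efficient only if the reinforcements and the sample size are all constant. Its asymptotic efficiency tends to $1/2$ as $c\to\infty$.
\end{remark}

\section{Examples}\label{sec:examples}

\noindent\textbf{Example 1.}
Let $N_n$, $A_n$ and $B_n$ be independent and uniform on $\{1,\dots,5\}$, as in the first simulation of \cite{CLM}. Then $c(z)=\frac29+\frac{32}{27}z(1-z)$. At $Z=1/2$ we find $\kappa\approx1.38$. The variance factors of Remark~\ref{rem:compare} are about $1.52$ with observed additions, $1.90$ for \eqref{eq:ci}, and $2.41$ for the average sample proportion.
\medskip

\noindent\textbf{Example 2.}
Take $A_n=B_n$. In a first urn, let this factor be uniform on $\{1,3\}$. In a second urn, let it equal $1$, $2$, $4$ with probabilities $\frac13$, $\frac12$, $\frac16$. Both have $c\equiv1/4$. By Theorem~\ref{th:two}, no test based on the whole infinite sequence of samples separates them without error. Both laws are equivalent to that of the time-dependent urn with reinforcement $j^{(\sqrt2-1)/2}$, conditioned on $0<Z<1$.
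\medskip

\noindent\textbf{Example 3.}
Draw one ball at a time from a two-color urn. Add one ball, which has the drawn color with probability $p\in(0,1)$ and the other color otherwise. This is the randomized play-the-winner rule \cite{WD} with equal success probabilities. We are in case (I), with $z=1/2$ and $\sC=4p(1-p)$. Let $\kappa\ge1$ solve $\kappa(\kappa-1)=4p(1-p)$; for $p=1/2$ it is the golden ratio.

Put $\rho=2p-1$, $x_j=X_j-\frac12$ and $V_j=\sum_{i\le j}x_i$, using first coordinates. Then $\bar Z_j=\frac12+\rho V_j/j+O(1/j)$. Summation by parts gives
\[
(\kappa-1)\sum_{j\le n}j^{\kappa-2}V_{j-1}=n^{\kappa-1}V_n-\sum_{j\le n}j^{\kappa-1}x_j+O(n^{\kappa-1}\log n).
\]
So, for every sequence of draws, \eqref{eq:Zhat} becomes
\[
\widehat Z_n=\frac12+\frac{\kappa-1+\rho}{n^\kappa}\sum_{j\le n}j^{\kappa-1}x_j+O\Big(\frac{\log n}n\Big).
\]
For $p=1/4$ we have $\kappa=3/2$ and $\rho=-1/2$, and the coefficient of the sum vanishes. Almost every sequence of fair coin tosses is regular for this urn. By Theorem~\ref{th:filter}(c) and Lemma~\ref{lem:ac}, the law of the draws is therefore equivalent to that of fair coin tossing.

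The same is true of the urn that adds one ball of each color at every step, for which $\sC=0$. Thus the assumption of proportional means cannot be dropped from the singularity statement in Theorem~\ref{th:dichotomy}.

\appendix

\section{Technical results}

\begin{lemma}\label{lem:sum}
Let $1\le i\le k\le n$. Suppose that $(g_j)_{i\le j\le k}$ has order $\gamma$ with constant $\Theta$, and that $|\sum_{j\in J}y_j|\le\Theta'|J|^{1/2}$ for every interval $J\subset[i,k]$. Then
\[
\Big|\sum_{j=i}^kg_jy_j\Big|\le\beta\,\Theta\Theta'(\log n)^2\big(i^{\gamma+1/2}+k^{\gamma+1/2}\big),
\]
where $\beta$ depends only on $\gamma$.
\end{lemma}

\begin{proof}
Split $[i,k]$ into $O(\log n)$ intervals, each contained in some $[s,2s]$ and starting at $s$. On such an interval, $|g_j-g_{j'}|\le\vartheta|j-j'|^{1/2}$ with $\vartheta=\beta\Theta s^{\gamma-1/2}$. For a subinterval $J$, put
\[
F(J)=\sum_{j\in J}(g_j-g_{\min J})y_j .
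\]
If $J$ is cut into consecutive halves $J_1$ and $J_2$, then
\[
|F(J)-F(J_1)-F(J_2)|=|g_{\min J_2}-g_{\min J}|\,\Big|\sum_{j\in J_2}y_j\Big|\le\tfrac12\vartheta\Theta'|J| .
\]
Since $F$ vanishes on single points, repeated halving gives $|F(J)|\le\frac12\vartheta\Theta'|J|\lceil\log_2|J|\rceil$. Adding the term $g_s\sum_jy_j$, each interval contributes $O(\Theta\Theta's^{\gamma+1/2}\log n)$.
\end{proof}

\begin{lemma}\label{lem:quad}
Let $(\xi_i)$ be bounded martingale differences in a Euclidean space, with $E[\xi_i\xi_i^\top\mid\cF_{i-1}]\to\Xi$ almost surely. Let $\varphi$ and $\psi$ be affine functions of $\log t$ on $(0,1]$. Then, in probability,
\[
\frac1{\log n}\sum_{j=1}^n\frac1{j^2}\Big(\sum_{i\le j}\varphi(i/j)\xi_i\Big)\Big(\sum_{l\le j}\psi(l/j)\xi_l\Big)^{\!\top}\longrightarrow\Xi\int_0^1\varphi\psi\,dt .
\]
\end{lemma}

\begin{proof}
Before division by $\log n$, the left side is $\sum_{i,l\le n}w_{il}\xi_i\xi_l^\top$, with deterministic coefficients satisfying
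\[
|w_{il}|\le\beta\,\frac{1+|\log(i/l)|}{\max(i,l)} .
\]
By orthogonality, the off-diagonal part has second moment $O(\sum_{i\ne l}w_{il}^2)=O(\log n)$. On the diagonal, replacing $\xi_i\xi_i^\top$ by its conditional mean costs $O(1)$ in $L^2$. Finally, $w_{ii}=O(1/i)$ and
\[
\sum_iw_{ii}=\sum_{j\le n}j^{-2}\sum_{i\le j}(\varphi\psi)(i/j)=\log n\int_0^1\varphi\psi\,dt+o(\log n).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:means}
Consider the setting of Subsection~\ref{sub:two}.
\begin{itemize}
\item[(i)] Along a regular sequence with exponent $1/2$, for each $r\ge1$,
\[
M_n(r)=\bar Z_n+\frac{r-1}{\mu n^r}\sum_{j\le n}j^{r-1}Y_j+\Ot(1/n).
\]
\item[(ii)] For $r,r'\in[1,r_0]$ we have $|M_n(r)-M_n(r')|\le\beta|r-r'|H_n$, where $H_n$ does not depend on $r,r'$. Moreover, $H_n=\Ot(n^{-1/2})$ almost surely and $E[H_n]=O(n^{-1/2})$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $t_j=\sum_{i\le j}i^{r-1}N_i$ and $s_j=(a+b)/m+\sum_{i\le j}N_i$. Since $\bar Z_j-\bar Z_{j-1}=Y_j/s_j$, we have the identity
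\[
t_n\big(M_n(r)-\bar Z_n\big)=\sum_{j\le n}\big(j^{r-1}-t_j/s_j\big)Y_j .
\]
The sequences $t_j-\mu j^r/r$ and $s_j-\mu j$ have orders $r-1/2$ and $1/2$. Hence $t_j/s_j-j^{r-1}/r$ has order $r-3/2$. By \eqref{eq:sum}, the right side equals $(1-1/r)\sum_jj^{r-1}Y_j+\Ot(n^{r-1})$, and $\sum_jj^{r-1}Y_j=\Ot(n^{r-1/2})$. Divide by $t_n$.

(ii) Write $M_n(r)-Z=F(r)/G(r)$, where
\[
F(r)=\sum_{j\le n}(j/n)^{r-1}(X_j-ZN_j),\qquad G(r)=\sum_{j\le n}(j/n)^{r-1}N_j .
\]
On $[1,r_0]$ we have $G\ge n/r_0$ and $|G'|\le\beta n$. Let $V_j=\sum_{i\le j}(X_i-ZN_i)$. The derivatives in $t$ of $t^{r-1}$ and $t^{r-1}\log t$ are $O((1+|\log t|)/t)$ on $(0,1]$. So summation by parts gives $|F|+|F'|\le\beta nH_n$, with
\[
H_n=\frac1n\Big(|V_n|+\sum_{j<n}\frac{1+\log(n/j)}j\,|V_j|\Big).
\]
Finally, $V_j=\sum_{i\le j}(X_i-N_iZ_{i-1})+\sum_{i\le j}N_i(Z_{i-1}-Z)$. The increment bounds in the proof of Lemma~\ref{lem:regular} show that $V_j$ is $\Ot(\sqrt j)$ almost surely and $O(\sqrt j)$ in $L^2$.
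\end{proof}

\section{Some auxiliary results}

The first statement collects results of \cite{CLM}, with the variances rewritten by means of \eqref{eq:c}.

\begin{theorem}[{\cite[Section~3]{CLM}}]\label{th:clm}
In the setting of Subsection~\ref{sub:two}, the law of $Z$ has no atoms in $[0,1]$. For every bounded continuous $f$, almost surely,
\[
E\big[f(\sqrt n(Z_n-Z))\mid\cF_n\big]\longrightarrow\int f\,d\mathcal N\big(0,Z(1-Z)(1+c(Z))/\mu\big).
\]
Moreover, $\sqrt n\,(n^{-1}\sum_{j\le n}X_j/N_j-Z)$ converges stably to the centered Gaussian kernel with variance $Z(1-Z)(2c(Z)/\mu+E[1/N_1])$.
\end{theorem}

\begin{lemma}[{\cite[Theorem~2]{BD}}]\label{lem:bd}
If $(F_n)$ is uniformly bounded and $F_n\to0$ almost surely, then $E[F_n\mid\cO_n]\to0$ almost surely.
\end{lemma}

The last lemma is a special case of the criterion of Kabanov, Liptser and Shiryaev \cite{KLS}.

\begin{lemma}\label{lem:ac}
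Let $\bP$ and $\bP'$ be laws on $\cX^{\mathbb N}$ that give positive probability to every finite string. Let $p_n$ and $p_n'$ be their predictive laws. Suppose that, at $\bP$-almost every point of an event $\cE$, both $p_n$ and $p_n'$ converge to strictly positive laws and $\sum_n|p_n-p_n'|^2<\infty$. Then $\bP(\,\cdot\cap\cE)\ll\bP'$.
\end{lemma}

\begin{proof}
On $\cE$, the increments of the log-likelihood ratio have conditional mean and conditional second moment $O(|p_n-p_n'|^2)$ under $\bP$. So the ratio has a finite limit $\bP$-almost surely on $\cE$. The part of $\bP$ that is singular with respect to $\bP'$ is carried by the event where this limit is infinite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG} G.~Aletti, I.~Crimaldi and A.~Ghiglietti. Interacting reinforced stochastic processes: statistical inference based on the weighted empirical means. \emph{Bernoulli}, 26:1098--1138, 2020.

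\bibitem{AMS} G.~Aletti, C.~May and P.~Secchi. A central limit theorem, and related results, for a two-color randomly reinforced urn. \emph{Adv. Appl. Probab.}, 41:829--844, 2009.

\bibitem{AK} K.~B. Athreya and S.~Karlin. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. \emph{Ann. Math. Statist.}, 39:1801--1817, 1968.

\bibitem{BCPR} P.~Berti, I.~Crimaldi, L.~Pratelli and P.~Rigo. A central limit theorem and its applications to multicolor randomly reinforced urns. \emph{J. Appl. Probab.}, 48:527--546, 2011.

\bibitem{BD} D.~Blackwell and L.~Dubins. Merging of opinions with increasing information. \emph{Ann. Math. Statist.}, 33:882--886, 1962.

\bibitem{Chatterjee} S.~Chatterjee. A new method of normal approximation. \emph{Ann. Probab.}, 36:1584--1610, 2008.

\bibitem{CW} M.-R. Chen and C.-Z. Wei. A new urn model. \emph{J. Appl. Probab.}, 42:964--976, 2005.

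\bibitem{Crimaldi} I.~Crimaldi. Central limit theorems for a hypergeometric randomly reinforced urn. \emph{J. Appl. Probab.}, 53:899--913, 2016.

\bibitem{CLM} I.~Crimaldi, P.-Y. Louis and I.~G. Minelli. Urn models with random multiple drawing and random addition. arXiv:2102.06287, 2021. Journal version in \emph{Stochastic Process. Appl.}, 147:270--299, 2022.

\bibitem{CLM2} I.~Crimaldi, P.-Y. Louis and I.~G. Minelli. Statistical test for an urn model with random multidrawing and random addition. \emph{Stochastic Process. Appl.}, 158:342--360, 2023.

\bibitem{GGV} S.~Ghosal, J.~K. Ghosh and A.~W. van der Vaart. Convergence rates of posterior distributions. \emph{Ann. Statist.}, 28:500--531, 2000.

\bibitem{Janson} S.~Janson. Functional limit theorems for multitype branching processes and generalized P\'olya urns. \emph{Stochastic Process. Appl.}, 110:177--245, 2004.

\bibitem{KLS} Yu.~M. Kabanov, R.~Sh. Liptser and A.~N. Shiryaev. On the question of absolute continuity and singularity of probability measures. \emph{Math. USSR Sb.}, 33:203--221, 1977.

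\bibitem{KB} R.~E. Kalman and R.~S. Bucy. New results in linear filtering and prediction theory. \emph{J. Basic Eng.}, 83:95--108, 1961.

\bibitem{LMS} N.~Lasmar, C.~Mailler and O.~Selmi. Multiple drawing multi-colour urns by stochastic approximation. \emph{J. Appl. Probab.}, 55:254--281, 2018.

\bibitem{MF} C.~May and N.~Flournoy. Asymptotics in response-adaptive designs generated by a two-color, randomly reinforced urn. \emph{Ann. Statist.}, 37:1058--1078, 2009.

\bibitem{Muth} J.~F. Muth. Optimal properties of exponentially weighted forecasts. \emph{J. Amer. Statist. Assoc.}, 55:299--306, 1960.

\bibitem{Pemantle} R.~Pemantle. A time-dependent version of P\'olya's urn. \emph{J. Theoret. Probab.}, 3:627--637, 1990.

\bibitem{Sidorova} N.~Sidorova. Time-dependent P\'olya urn. arXiv:1807.04844, 2018.

\bibitem{WD} L.~J. Wei and S.~Durham. The randomized play-the-winner rule in medical trials. \emph{J. Amer. Statist. Assoc.}, 73:840--843, 1978.

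\bibitem{YHLB} L.~Yang, J.~Hu, J.~Li and Z.~Bai. Asymptotic properties of a multicolored random reinforced urn model with an application to multi-armed bandits. arXiv:2406.10854, 2024.

\bibitem{Young} L.~C. Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.}, 67:251--282, 1936.

\end{thebibliography}

\end{document}
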